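\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{defin}{Definition}[section]
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{oss}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\epsilon}
\newcommand{\mP}{\mathcal{P}}
\DeclareMathOperator{\supp}{supp}

\title[Segregated Steady States For Small Diffusion]
{Segregated Steady States For Two Attracting Species With Small Diffusion: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two species which attract each other at a distance and respond to a common crowding pressure can settle in adjacent regions without mixing. A theorem of Burger, Di Francesco, Fagioli, and Stevens states that, in one dimension and for small diffusion, there is exactly one symmetric steady state of this kind with given masses. We give a short, self-contained proof. As a function of the cumulated mass, the total density is the fixed point of an explicit map, which contracts a logarithmic distance by the factor $3/4$. A comparison with a parabola shows that all symmetric segregated steady states are covered by this argument. The resulting threshold for the diffusion constant is explicit and does not depend on the masses.
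\end{abstract}

\maketitle

\section{Introduction}

The competition between crowding and long-range attraction is a basic mechanism of pattern formation in cell populations and animal groups. If several species are present, it can also sort them in space. A model for this effect with two densities $\rho_1,\rho_2\geq0$ was analysed by Burger, Di Francesco, Fagioli, and Stevens in \cite{BDFS}. On the real line its steady states solve
\begin{equation}\label{eq:stat}
\begin{cases}
0=\big(\rho_1\,(\ep w_x-S_1'\ast\rho_1-K'\ast\rho_2)\big)_x\\
0=\big(\rho_2\,(\ep w_x-S_2'\ast\rho_2-K'\ast\rho_1)\big)_x
\end{cases}
\qquad w=\rho_1+\rho_2 .
\end{equation}
Here $\ep>0$ is the diffusion constant, $S_1$ and $S_2$ describe the attraction within each species, and $K$ the attraction between the two.

For a single species, steady states with small $\ep$ were constructed in \cite{BD} by applying the implicit function theorem to the pseudo-inverse of the distribution function. In \cite{BDF} the Krein-Rutman theorem gave existence and uniqueness for all $\ep$ below the $L^1$ norm of the kernel. Uniqueness for general attractive kernels and diffusion exponents $m\geq2$ was obtained in \cite{DYY}, in every dimension. For ground states with small diffusion and attractive-repulsive kernels, see the recent \cite{LS}.

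For two species, explicit steady states with power-law kernels are given in \cite{CHS}. For general smooth kernels, the main result of \cite{BDFS}, Theorem 5.1 there, asserts that \eqref{eq:stat} has a unique symmetric segregated steady state with prescribed masses if $\ep$ is small. Its proof extends the method of \cite{BD}. The pseudo-inverse is rescaled by $\ep^{1/3}$, the limit problem is solved together with its two free boundaries, and a $4\times4$ operator-valued Jacobian is computed, estimated, and inverted between weighted spaces. The implicit function theorem then gives a solution, which is unique near the limit profile. The same scheme is used in \cite{FJ} for a predator-prey system. We are not aware of any other proof of this theorem.

Here we derive it from Banach's fixed point theorem, see Theorem \ref{teo:main} below. In a steady state, the pressure $\ep w^2/2$ at a point equals the total attraction between the mass on its left and the mass on its right. In mass coordinates this balance contains no free boundary, and it can be read as a fixed point equation for the density. Multiplying the density by $\lambda$ divides all distances by $\lambda$. At short range the forces are nearly linear, so the density required by the balance is divided by about $\lambda^{1/2}$. Since $1/2<1$, we get a contraction on a logarithmic scale. No limit problem and no linearisation are needed, and uniqueness is obtained in the whole class of symmetric segregated states.

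The tools have a history. The balance of forces is a one-dimensional form of the stress formula of Irving and Kirkwood \cite{IK}. For one species and homogeneous kernels it is used in \cite{CCH,CHMV}, where it leads to uniqueness through transport inequalities. Describing a segregated pair by the pseudo-inverse of the \emph{total} density, with each species on a fixed set of mass coordinates, is taken from \cite{BDFS}; see \cite{SS} for an evolution problem in these variables. The logarithmic distance, and its use for maps that scale with an exponent of modulus less than one, go back to Thompson \cite{Th}, see also \cite{Bu}. Our bound on the support adapts the classical comparison of a positive supersolution with a principal eigenfunction. What we add is the combination of these ideas for \eqref{eq:stat}. No result of the cited papers is used in the proofs.

Throughout, $W$ stands for any of the kernels $S_1,S_2,K$, and we assume:
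\begin{itemize}
\item[(A1)] $W\in C^2(\R)$,
\item[(A2)] $W$ is even, and nonincreasing on $[0,+\infty)$.
\end{itemize}
In \cite{BDFS} the kernels are also nonnegative and integrable, which we shall not need.

Section \ref{sec:balance} contains the balance of forces and the bound on the support. In Section \ref{sec:small} we state the theorem, set up the contraction, and conclude the proof.

\section{Steady states and the balance of forces}\label{sec:balance}

Fix masses $m_1,m_2>0$. We use the notions of solution of \cite[Definitions 3.1 and 4.1]{BDFS}, and identify densities which agree almost everywhere.

\begin{defin}\label{def:sgr}
A pair of nonnegative functions $\rho_1,\rho_2\in L^1(\R)\cap BV(\R)$ with $\int\rho_i\,dx=m_i$ is a \emph{weak solution} if $w=\rho_1+\rho_2$ is Lipschitz continuous on $\R$ and \eqref{eq:stat} holds in the sense of distributions. It is a \emph{symmetric segregated steady state} if moreover, for some $0<L_1<L_2$,
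\[
\supp(\rho_1)=[-L_1,L_1],\qquad \supp(\rho_2)=[-L_2,-L_1]\cup[L_1,L_2],
\]
each $\rho_i$ is even and of class $C^1$ inside its support, and $w$ is nonincreasing on $[0,L_2]$ with $w(L_2)=0$.
\end{defin}

System \eqref{eq:stat} is homogeneous in $(\rho_1,\rho_2)$, so we may and do assume $m_1+m_2=2$. By a \emph{profile} we mean an even function $w\in C(\R)$ of mass $2$, which is positive on a bounded interval $(-L_2,L_2)$ and zero elsewhere. A profile determines $L_1\in(0,L_2)$ and a pair of densities through
\[
\int_{-L_1}^{L_1}w\,dx=m_1,\qquad \rho_1=w\,\mathbf 1_{[-L_1,L_1]},\qquad \rho_2=w-\rho_1 .
\]
Every symmetric segregated steady state arises from a profile in this way. Indeed, its total density is nonincreasing on $[0,L_2]$ and has $L_2$ in its support, hence is positive on $(-L_2,L_2)$.

In the mass coordinate $F(x)=\int_0^xw\,dy\in[-1,1]$ the two species occupy the sets
\[
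J_1=[-m_1/2,m_1/2],\qquad J_2=[-1,1]\setminus J_1,
\]
which are the same for all profiles. For $\sigma,\tau\in[-1,1]$ define the force law
\[
f_{\sigma,\tau}=
\begin{cases}
-S_i' & \text{if } \sigma,\tau\in J_i,\quad i=1,2,\\
-K' & \text{otherwise},
\end{cases}
\]
and, for a given profile, let $k(a,b)=f_{F(a),F(b)}(b-a)$. By (A1) and (A2), $k$ is locally bounded, $k(b,a)=-k(a,b)$, and $k(a,b)\geq0$ for $a<b$.

\begin{lem}[Balance of forces]\label{lem:balance}
The pair determined by a profile $w$ is a weak solution if and only if
\begin{equation}\label{eq:balance}
\frac\ep2\,w(x)^2=\int_{-L_2}^x\int_x^{L_2}k(a,b)\,w(a)\,w(b)\,db\,da
\qquad\text{for all } |x|<L_2 .
\end{equation}
If \eqref{eq:balance} holds and the kernels are strictly concave, then this pair is a symmetric segregated steady state, and $w$ is strictly decreasing on $[0,L_2]$.
\end{lem}

\begin{proof}
Let
\[
V(x)=\int_\R k(x,b)\,w(b)\,db=
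\begin{cases}
(S_1'\ast\rho_1+K'\ast\rho_2)(x) & \text{if } |x|\leq L_1,\\
(S_2'\ast\rho_2+K'\ast\rho_1)(x) & \text{if } |x|>L_1 .
\end{cases}
\]
The fluxes in \eqref{eq:stat} are $\rho_i(\ep w_x-V)$. They have compact support, so they are constant only if they vanish. Also, $\rho_i\in BV(\R)$ whenever $w$ is Lipschitz. Thus we have a weak solution exactly when
\begin{equation}\label{eq:ode}
w\in\mathrm{Lip}(\R)\qquad\text{and}\qquad \ep w_x=V\ \text{ a.e. in }(-L_2,L_2).
\end{equation}
By antisymmetry, the integral of $k(a,b)w(a)w(b)$ over $(-L_2,x)^2$ is zero. The right-hand side of \eqref{eq:balance} therefore equals $\int_{-L_2}^xVw\,da$, and \eqref{eq:balance} follows from \eqref{eq:ode} on multiplying by $w$ and integrating. Conversely, \eqref{eq:balance} shows that the positive function $w$ is locally Lipschitz in $(-L_2,L_2)$, with $\ep w_x=V$ a.e. Since $V$ is bounded there and $w\in C(\R)$, we get \eqref{eq:ode}.

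As $V$ is continuous away from $\pm L_1$, \eqref{eq:ode} implies that each $\rho_i$ is $C^1$ inside its support. For strictly concave kernels each function $W'\ast\rho_i$ is odd and strictly decreasing, so that $V<0$ on $(0,L_2)$.
\end{proof}

Since the integrand in \eqref{eq:balance} is nonnegative, we can bound the support using only the behaviour of the kernels near the origin.

\begin{lem}[Size of the support]\label{lem:support}
Let $c,r>0$ be such that all three kernels satisfy $-W'(t)\geq ct$ on $[0,r]$, and let $\ep<cr^3/12$. Then every profile satisfying \eqref{eq:balance} has
\begin{equation}\label{eq:support}
L_2\leq\Big(\frac{3\ep}{2c}\Big)^{1/3}<\frac r2 .
\end{equation}
\end{lem}

\begin{proof}
Take $0<\ell<\min\{L_2,r/2\}$ and set $\phi(x)=\ell^2-x^2$. On $(-\ell,\ell)$ the quotient $w/\phi$ is positive and continuous, and it tends to $+\infty$ at both ends. Let $\kappa>0$ be its minimum, attained at $x_0$. Keeping only $a,b\in(-\ell,\ell)$ in \eqref{eq:balance}, we find
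\[
\frac\ep2\,\kappa^2\phi(x_0)^2\geq c\,\kappa^2\int_{-\ell}^{x_0}\int_{x_0}^\ell(b-a)\,\phi(a)\,\phi(b)\,db\,da .
\]
By antisymmetry we may let $a$ run over all of $(-\ell,\ell)$. Since $\phi$ is even, the double integral is then equal to
\[
\int_{-\ell}^\ell\phi(a)\,da\int_{x_0}^\ell b\,\phi(b)\,db=\frac{4\ell^3}{3}\cdot\frac{\phi(x_0)^2}{4}.
\]
Hence $\ell^3\leq3\ep/(2c)$ for all such $\ell$. This gives $\min\{L_2,r/2\}\leq(3\ep/(2c))^{1/3}$, and the last number is less than $r/2$ by the assumption on $\ep$.
\end{proof}

\section{Existence and uniqueness for small diffusion via contraction}\label{sec:small}

The theorem requires the nondegeneracy condition
\begin{equation}\label{eq:nondeg}
S_1''(0)<0,\qquad S_2''(0)<0,\qquad K''(0)<0 .
\end{equation}
In \cite[Section 5]{BDFS} this condition is printed with the opposite sign. That is a misprint: by (A2) the kernels are maximal at the origin, and the computations there use the sign in \eqref{eq:nondeg}. By continuity we can fix $r>0$ such that, for all three kernels,
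\begin{equation}\label{eq:r}
\frac45\leq\frac{W''(t)}{W''(0)}\leq\frac65\quad\text{for } |t|\leq r,
\qquad\text{and we set}\quad c=\frac45\min_W|W''(0)| .
\end{equation}

\begin{teo}[Segregated steady states for small diffusion]\label{teo:main}
Assume \textup{(A1)}, \textup{(A2)}, and \eqref{eq:nondeg}, and let $\ep_0=cr^3/12$. For every $\ep\in(0,\ep_0)$ and all $m_1,m_2>0$, system \eqref{eq:stat} has exactly one symmetric segregated steady state with masses $m_1$ and $m_2$.
\end{teo}

\subsection{A fixed point equation in the mass variable}

For a profile $w$, let $u:[-1,1]\to[-L_2,L_2]$ be the inverse of $F$, and let $p=w\circ u$. Then $u$ is odd, $u'=1/p$ on $(-1,1)$, and $p$ belongs to
\[
\mP=\big\{p\in C((-1,1))\,:\ p\text{ is even},\ p>0,\ p(z)\to0\text{ as }|z|\to1,\ 1/p\in L^1(-1,1)\big\}.
\]
The map $w\mapsto p$ is a bijection from the set of profiles onto $\mP$. To invert it, put $u(z)=\int_0^zd\zeta/p(\zeta)$, $L_2=u(1)$, and $w=p\circ u^{-1}$ on $(-L_2,L_2)$, extended by zero. Then $w(u(z))u'(z)=1$, so that $w$ is a profile with $F(u(z))=z$.

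The substitution $x=u(z)$, $a=u(\sigma)$, $b=u(\tau)$ shows that \eqref{eq:balance} is equivalent to $p=T[p]$, where
\begin{equation}\label{eq:T}
T[p](z)=\left(\frac2\ep\int_{-1}^z\int_z^1 f_{\sigma,\tau}\Big(\int_\sigma^\tau\frac{d\zeta}{p(\zeta)}\Big)\,d\tau\,d\sigma\right)^{1/2}.
\end{equation}

\subsection{Solution via Banach's fixed point theorem}

Let $X\subset\mP$ be the set of functions $p(z)=e^{h(z)}\sqrt{1-|z|}$ with $h$ even, bounded, and continuous on $(-1,1)$. We equip $X$ with Thompson's distance
\[
d(p,q)=\sup_{|z|<1}\big|\log p(z)-\log q(z)\big| .
\]
This is the uniform distance between the exponents $h$, so $(X,d)$ is complete.

\begin{lem}[Contraction]\label{lem:contraction}
Assume \eqref{eq:nondeg}, and suppose that the inequalities in \eqref{eq:r} hold for all $t\in\R$. Then, for every $\ep>0$, $T$ maps $\mP$ into $X$, and
\[
d(T[p],T[q])\leq\tfrac34\,d(p,q)\qquad\text{for all } p,q\in X .
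\]
In particular, $T$ has exactly one fixed point in $\mP$.
\end{lem}

\begin{proof}
For $t>0$ each force $f=-W'$ satisfies
\[
f(t)\geq\tfrac45|W''(0)|\,t\geq ct,\qquad 0<tf'(t)\leq\tfrac65|W''(0)|\,t\leq\tfrac32f(t).
\]
Thus $f$ is increasing and $t^{-3/2}f(t)$ is nonincreasing, whence
\begin{equation}\label{eq:scaling}
f(s)\leq\lambda^{3/2}f(t)\qquad\text{if }\lambda\geq1\text{ and }0<s\leq\lambda t .
\end{equation}

Let $p\in\mP$. The integrand $f_{\sigma,\tau}(u(\tau)-u(\sigma))$ in \eqref{eq:T} is nonnegative, bounded, and invariant under $(\sigma,\tau)\mapsto(-\tau,-\sigma)$. Therefore $T[p]$ is continuous and even, and $T[p](z)^2\leq C(1-|z|)$ with $C$ independent of $z$. For $z\geq0$ we keep only the points with $\sigma<0$, where $u(\tau)-u(\sigma)\geq u(-\sigma)>0$, and obtain
\[
T[p](z)^2\geq\frac{2c}{\ep}\,(1-z)\int_0^1u(\sigma)\,d\sigma .
\]
Hence $T[p]\in X$.

Now let $p,q\in X$ and $\lambda=e^{d(p,q)}$. Then $1/p\leq\lambda/q$, so \eqref{eq:T} and \eqref{eq:scaling} give $T[p]\leq\lambda^{3/4}\,T[q]$. Exchanging $p$ and $q$ proves the estimate. By Banach's theorem $T$ has exactly one fixed point in $X$, and every fixed point in $\mP$ lies in $T[\mP]\subset X$.
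\end{proof}

It remains to observe that, for small $\ep$, the kernels can be changed outside $[-r,r]$ without affecting the steady states.

\begin{proof}[Proof of Theorem \ref{teo:main}]
For each kernel $W$, let $\widetilde W$ be the even $C^2$ function which equals $W$ on $[-r,r]$ and has $\widetilde W''(t)=W''(r)$ for $|t|>r$. The new kernels are strictly concave, they satisfy (A1) and (A2), and they obey the inequalities in \eqref{eq:r} on all of $\R$. By Lemma \ref{lem:contraction}, exactly one profile satisfies \eqref{eq:balance} for these kernels. By Lemma \ref{lem:balance}, the modified system therefore has exactly one symmetric segregated steady state.

Both the original and the modified kernels satisfy the hypothesis of Lemma \ref{lem:support} with the same $c$ and $r$. Since $\ep<\ep_0$, Lemmas \ref{lem:balance} and \ref{lem:support} show that every symmetric segregated steady state of either system is supported in $[-r/2,r/2]$. For such densities \eqref{eq:stat} involves the kernels only on $[-r,r]$, where $W=\widetilde W$. The two systems thus have the same symmetric segregated steady states, and the theorem follows.
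\end{proof}

\begin{oss}[The uniqueness class]
Monotonicity of $w$ entered the uniqueness proof only through positivity on $(-L_2,L_2)$. Hence, for $\ep<\ep_0$, there is only one weak solution determined by a profile, and it is automatically monotone on $[0,L_2]$. Note that Definition \ref{def:sgr} places the first species in the centre. Exchanging the indices gives the unique state with the second species in the centre.
\end{oss}

\begin{oss}[The limit profile]
The asymptotic shape found in \cite{BDFS} played no role above, but it is easily recovered. Let $T_0$ be the map \eqref{eq:T} for the quadratic kernels $W''(0)t^2/2$. The forces are now linear, so the proof of Lemma \ref{lem:contraction} gives the contraction factor $1/2$, and by scaling the fixed point is $p_0=\ep^{-1/3}\bar p$ with $\bar p$ independent of $\ep$. By \eqref{eq:ode}, its profile consists of parabolic arcs: $\ep w_x=-C_ix$ on $\supp(\rho_i)$, where
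\[
C_1=-S_1''(0)m_1-K''(0)m_2,\qquad C_2=-S_2''(0)m_2-K''(0)m_1 .
\]
Let $p$ and $L_2$ belong to the state of Theorem \ref{teo:main}, and put
\[
\eta=\max_W\ \sup_{0<t\leq2L_2}\Big|\log\frac{W'(t)}{W''(0)\,t}\Big| .
\]
Then $\eta\to0$ as $\ep\to0$ by \eqref{eq:support}, and
\[
d(p,p_0)\leq d(T[p],T_0[p])+d(T_0[p],T_0[p_0])\leq\tfrac12\eta+\tfrac12d(p,p_0).
\]
Thus $d(\ep^{1/3}p,\bar p)\leq\eta$. In particular, the rescaled pseudo-inverse $\ep^{-1/3}u(z)$ converges to $\int_0^zd\zeta/\bar p(\zeta)$ uniformly on $[-1,1]$.
\end{oss}

\end{document}
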